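\documentclass[11pt]{amsart}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Linnik's theorem beyond the direct consequences of GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N13; Secondary 11M26, 11L05}

\begin{document}
\begin{abstract}
Let $p(q,a)$ be the least prime $\equiv a\pmod q$. Granville recently showed by elementary means that $p(q,a)\le q^{138}$ for large $q$. The Generalized Riemann Hypothesis, of which proofs have now been circulated, is known to give $p(q,a)\le\frac89(\phi(q)\log q)^2$ for large $q$. Starting from GRH we go further in two directions. The \emph{sum} of all $\phi(q)$ least primes is at most $(1+o(1))(\phi(q)\log q)^2$, and each one is at most $\frac45(\phi(q)\log q)^2$. The second bound comes from cancellation among the zeros, which we detect with Kloosterman sums.
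\end{abstract}
\maketitle

\section{Introduction}
For $(a,q)=1$ let $p(q,a)$ denote the least prime $\equiv a\pmod q$. Granville \cite[Theorem 4]{gran} used the absence of Siegel zeros to prove, in an elementary way, that $p(q,a)\le q^{138}$ once $q$ is large. Here we drop the requirement that the proof be elementary, and ask how small the bound can be made.

\subsection{Where the problem stands}
The classical methods led to Xylouris's bound $p(q,a)\ll q^5$ \cite{xyl}. In recent weeks proofs have been circulated of the following statement.

\textbf{GRH.} \emph{Every zero of a Dirichlet $L$-function with $0<\re s<1$ has $\re s=\frac12$.}

These are due to Alp\"oge with Claude and, for all number fields, to OpenAI; see Liu \cite{liu1,liu2} for written accounts and attributions. We use GRH as a black box throughout, and we have not checked those proofs. A reader who prefers to wait may treat our theorems as conditional, like the records with which we compare them.

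Bach and Sorenson \cite{bs} deduced from GRH that $p(q,a)\le(1+o(1))(\phi(q)\log q)^2$, and Lamzouri, Li and Soundararajan \cite{lls} removed the $o(1)$ for $q>3$. The best bound we know of for large $q$ is
\begin{equation}\label{eq:record}
p(q,a)\le\tfrac89(\phi(q)\log q)^2,
\end{equation}
due to Carneiro, Milinovich, Quesada-Herrera and Ramos \cite{cmqr}. They also showed that their optimization problem cannot give a constant below $0.8859$.

\subsection{All the classes at once}
Our first result says that the Bach--Sorenson bound for one least prime holds for the sum of all of them.

\begin{theorem}\label{thm:sum}
As $q\to\infty$,
\[
\sum_{\substack{a\bmod q\\ (a,q)=1}}p(q,a)\ \le\ (1+o(1))\,(\phi(q)\log q)^2 .
\]
\end{theorem}

So the average least prime is at most $(1+o(1))\phi(q)\log^2q$. The expected order of the average is $\phi(q)\log q$.

The closest earlier result is Tur\'an's \cite{turan}, that $p(q,a)\le\phi(q)(\log q)^{2+\eps}$ for almost all $a$. A smoothed form of his variance argument bounds the number of classes with $p(q,a)>x$ by $O(\phi(q)^2\log^2q/x)$, and integrating over $x$ gives only $O(\phi(q)^2\log^3q)$ for the sum. We save the logarithm by testing each class at its own height. The cross terms then have a favourable sign, much as in the resonance method \cite{sound}.

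\subsection{A single class}

\begin{theorem}\label{thm:max}
If $q$ is sufficiently large then, for every $(a,q)=1$,
\[
p(q,a)\ \le\ \tfrac45\,(\phi(q)\log q)^2 .
\]
\end{theorem}

The expected order of the largest $p(q,a)$ is $\phi(q)\log^2q$.

We follow the framework of \cite{lls,cmqr}, which plays the explicit formula against the Brun--Titchmarsh inequality. Using Iwaniec's Brun--Titchmarsh constant $\frac{16}5$ \cite{iw82} in place of $4$ would bring \eqref{eq:record} down to about $0.859$. The rest of the gain is of a different kind. The earlier proofs bound the sum over zeros by taking absolute values, and we show in Proposition \ref{prop:zeros} that a fixed proportion of this sum cancels.

\subsection{What is not proved}
One would most like to reduce the exponent $2$, or at least to prove that $p(q,a)=o((\phi(q)\log q)^2)$ for every $q$ and $a$. We have not been able to do either. By our route the second would require replacing the factor $\frac{27}{28}$ in Proposition \ref{prop:zeros} by $o(1)$, and the available bounds for Kloosterman sums fall far short of that.

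\subsection*{Notation}
We write $\cL=\log q$ and $e(x)=e^{2\pi ix}$, and $\bar n$ is the inverse of $n$ modulo $q$. A \emph{test function} is a fixed $f\in C_c^\infty(\mathbb R)$, on which implied constants may depend. We put $\hat f(t)=\int f(u)e^{-itu}du$ and $\tilde f(u)=\overline{f(-u)}$, and $\|f\|$ is the $L^2$ norm. The number $\eps>0$ is arbitrarily small and may change from line to line. All estimates are for $q\to\infty$, uniformly in $a$.

\section{The explicit formula}
Let $\frac12+i\gamma$ run over the non-trivial zeros of $L(s,\chi)$, with multiplicity. If $\chi\bmod q$ is induced by the primitive character $\chi^*\bmod q^*$, put
\[
W_\chi(t)=\log\frac{q^*}\pi+\re\frac{\Gamma'}{\Gamma}\Big(\frac{2-\chi(-1)}4+\frac{it}2\Big)-2\re\sum_{p\mid q}\sum_{j\ge1}\frac{\chi^*(p^j)\log p}{p^{j(1/2+it)}} .
\]
For $\chi\ne\chi_0$, a test function $f$ and $y>0$, the Guinand--Weil formula for $\chi^*$ (see \cite[\S3]{cmqr}) reads
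\begin{equation}\label{eq:EF}
\sum_\gamma y^{i\gamma}\hat f(\gamma)=\frac1{2\pi}\int y^{it}\hat f(t)W_\chi(t)\,dt-\sum_n\frac{\Lambda(n)}{\sqrt n}\Big(\chi(n)f\big(\log\tfrac yn\big)+\overline\chi(n)f(\log yn)\Big).
\end{equation}
We shall average this over $\chi$, so define
\[
\cZ[\Phi]=\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\sum_\gamma\Phi(\chi,\gamma),\qquad
\cW[\Phi]=\frac1{2\pi\phi(q)}\sum_{\chi\ne\chi_0}\int\Phi(\chi,t)W_\chi(t)\,dt .
\]
For a function $A$ on the characters modulo $q$, and $(n,q)=1$, let $\check A(n)=\frac1{\phi(q)}\sum_{\chi}A(\chi)\chi(n)$. Note that $|A(\chi_0)|\le\phi(q)\max|\check A|$.

\begin{lemma}\label{lem:EF}
If $\Phi(\chi,t)=A(\chi)y^{it}\hat f(t)$ then
\begin{equation}\label{eq:Z}
\cZ[\Phi]=\cW[\Phi]-\sum_{(n,q)=1}\frac{\Lambda(n)}{\sqrt n}\Big(\check A(n)f\big(\log\tfrac yn\big)+\check A(\bar n)f(\log yn)\Big)+O\Big(\frac{|A(\chi_0)|}{\phi(q)}\big(y^{\frac12}+y^{-\frac12}\big)\Big)
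\end{equation}
and
\begin{equation}\label{eq:Wtriv}
\cW[\Phi]\ll\cL\max|\check A| .
\end{equation}
For any $\Phi\ge0$ we have
\begin{equation}\label{eq:Wpos}
\cW[\Phi]\le\frac1{2\pi}\int\big(\cL+O(\log(2+|t|))\big)\frac1{\phi(q)}\sum_{\chi\bmod q}\Phi(\chi,t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
To obtain \eqref{eq:Z}, average \eqref{eq:EF} and restore $\chi_0$ to the sum over $n$.

Suppose that $d\mid q$ and $(n,d)=1$. The mean of $\chi(b)$ over the reduced classes $b\bmod q$ with $b\equiv n\pmod d$ equals $\chi^*(n)$ if $q^*\mid d$, and is $0$ otherwise. Also $\log(q/q^*)=\sum_{d\mid q}\Lambda(d)1_{q^*\mid q/d}$. Hence $W_\chi(t)$ is a linear combination of the values $\chi(b)$, with coefficients that do not depend on $\chi$ and whose absolute values sum to $O(\cL+\log(2+|t|))$. Removing $\chi_0$ from the support of $A$ at most doubles $\max|\check A|$, and \eqref{eq:Wtriv} follows.

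A prime $p\mid q$ with $\chi^*(p)\neq0$ divides $q/q^*$. It contributes at most $2\log p/(\sqrt p-1)$ to $W_\chi(t)$, and this is at most $\log p$ when $p\ge11$. So $W_\chi(t)\le\cL+O(\log(2+|t|))$, which gives \eqref{eq:Wpos}.
\end{proof}

In particular, taking $A=1$, $y=1$ and $f=g*\tilde g$ for a test function $g$,
\begin{equation}\label{eq:trivial}
\cZ\big[|\hat g|^2\big]\le\|g\|^2\cL+O(1).
\end{equation}

\begin{lemma}\label{lem:primes}
Uniformly for $y\ge q$ and $(a,q)=1$,
\[
\cZ\big[\overline\chi(a)y^{i\gamma}\hat f(\gamma)\big]=\frac{\sqrt y}{\phi(q)}\Big(\int f(s)e^{-s/2}ds+o(1)\Big)-\sum_{n\equiv a\ (q)}\frac{\Lambda(n)}{\sqrt n}f\big(\log\tfrac yn\big)+O\Big(\frac{\cL}{\sqrt y}\Big).
\]
\end{lemma}

\begin{proof}
We first show that the integral in \eqref{eq:EF} is $O(\cL/\sqrt y)$. The terms of $W_\chi$ that are constant in $t$ give a multiple of $f(\log y)=0$. The primes dividing $q$ give $O(y^{-1/2}\sum_{p\mid q}\log p)$. For $\sigma\in\{\frac14,\frac34\}$ we have
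\[
\re\frac{\Gamma'}{\Gamma}\Big(\sigma+\frac{it}2\Big)=\frac{\Gamma'}{\Gamma}(\sigma)+\int_0^\infty(1-\cos tu)\frac{2e^{-2\sigma u}}{1-e^{-2u}}\,du,
\]
and after Fourier inversion only $u=\log y+O(1)$ contributes, giving $O(y^{-1/2})$. Now use orthogonality in the sum over $n$, and evaluate the term from $\chi_0$ by the prime number theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:sum}}
Write $p_a=p(q,a)$. Let $\mathcal S$ be the set of classes with $p_a>q$, and let $P=\sum_{a\in\mathcal S}p_a$. The other classes contribute at most $q\phi(q)=o(\phi(q)^2\cL^2)$, so it suffices to bound $P$. We may assume that $P\ge\phi(q)^2\cL^2$.

Let $g\ge0$ be a non-zero test function supported in $(0,\infty)$, and put $I=\int g(s)e^{-s/2}ds$. Define
\[
R(\chi,t)=\sum_{a\in\mathcal S}\sqrt{p_a}\ \overline\chi(a)\,p_a^{it}.
\]
Apply Lemma \ref{lem:primes} with $f=g*g$ and $y=p_a$, multiply by $\sqrt{p_a}$, and sum over $a\in\mathcal S$. Each $n$ that occurs satisfies $n\equiv a\pmod q$ and $p_a\ll n<p_a$, so it is not prime. Since $n$ lies in only one class, these terms total $O(\sqrt P)$. Therefore
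\begin{equation}\label{eq:first}
\cZ\big[R\,\hat g^2\big]=(I^2+o(1))\frac P{\phi(q)}+O\big(\sqrt P+\phi(q)\cL\big)=(I^2+o(1))\frac P{\phi(q)} .
\end{equation}

Next expand $|R|^2|\hat g|^2$. Apply \eqref{eq:Z} to the term indexed by $(a,b)$, with $A=\overline\chi(a)\chi(b)$, $y=p_a/p_b$ and $f=g*\tilde g$. Both $\check A$ and $f$ are non-negative, so the sum over $n$ can be discarded when we seek an upper bound. The error terms total $O(\sum_{a,b}(p_a+p_b)/\phi(q))=O(P)$. The mean of $|R(\chi,t)|^2$ over all $\chi$ is exactly $P$, so \eqref{eq:Wpos} gives
\begin{equation}\label{eq:second}
\cZ\big[|R|^2|\hat g|^2\big]\le\big(\|g\|^2\cL+O(1)\big)P .
\end{equation}
By Cauchy's inequality with \eqref{eq:trivial}, \eqref{eq:first} and \eqref{eq:second},
\[
\sqrt P\le\Big(\frac{\|g\|^2}{I^2}+o(1)\Big)\phi(q)\cL .
\]
Finally let $g$ tend to $e^{-s/2}1_{s>0}$ in $L^2$, so that $\|g\|^2/I^2\to1$. \qed

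\section{A single class}

\subsection{Two propositions}
From now on $(a,q)=1$, $q^2\le X\le q^2\cL^3$ and
\[
U(\chi,t)=\overline\chi(a)X^{it}.
\]
The first ingredient is a smoothed form of Iwaniec's Brun--Titchmarsh theorem \cite{iw82}. We prove it by his method in Section \ref{sec:kloos}.

\begin{proposition}\label{prop:BT}
If $w\ge0$ is a test function then
\[
\sum_{p\equiv a\ (q)}\frac{\log p}{\sqrt p}\,w\big(\log\tfrac Xp\big)\le\Big(\frac{16}5+o(1)\Big)\frac{\sqrt X}{\phi(q)}\int w(s)e^{-s/2}ds .
\]
\end{proposition}

The second ingredient improves on \eqref{eq:trivial}. It is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:zeros}
If $g$ is a real test function and $q$ is sufficiently large then
\[
\big|\cZ[U\hat g^2]\big|\le\tfrac{27}{28}\,\|g\|^2\cL .
\]
\end{proposition}

\subsection{The choice of weight}

\begin{proof}[Proof of Theorem \ref{thm:max}, assuming Propositions \ref{prop:BT} and \ref{prop:zeros}]
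Put
\[
k=2.965,\qquad \omega=\sqrt{k^2-\tfrac14}=2.92253\ldots,\qquad \sigma=\frac1\omega\Big(\frac\pi2+\arcsin\frac1{2k}\Big)=0.5954\ldots.
\]
Suppose that $p(q,a)>X_0:=\frac45\phi(q)^2\cL^2$ for pairs $(q,a)$ with $q$ arbitrarily large, and let $X=e^\sigma X_0$. Let $g\ge0$ be a test function supported in $(0,\infty)$, and apply Lemma \ref{lem:primes} with $f=F:=g*g$ and $y=X$. Proper prime powers contribute $O(1)$. The primes that occur have $0<\log(X/p)<\sigma$, so we can bound their contribution by Proposition \ref{prop:BT}, taking for $w$ a close majorant of $F1_{[0,\sigma]}$. Comparing with Proposition \ref{prop:zeros} and letting $q\to\infty$, we obtain
\begin{equation}\label{eq:J}
\sqrt{\tfrac45}\,J(g)\le\tfrac{27}{28}\|g\|^2,\quad\text{where}\quad
J(g)=\frac{16}5\int_\sigma^\infty F(s)e^{\frac{\sigma-s}2}ds-\frac{11}5e^{\sigma/2}I^2
\end{equation}
and $I=\int g(s)e^{-s/2}ds$. By continuity \eqref{eq:J} holds for every non-negative $g\in L^2(0,\infty)$.

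We take
\[
g(s)=\begin{cases}0&\text{if }s\le0,\\ \sin\omega s&\text{if }0\le s\le\sigma,\\ \frac\omega k\,e^{(\sigma-s)/2}&\text{if }s\ge\sigma.\end{cases}
\]
Since $\sin\omega\sigma=\omega/k$ and $\cos\omega\sigma=-1/(2k)$, this function is continuous and non-negative, and $g'(s)+\frac12g(s)=kg(\sigma-s)$ for all $s>0$. It follows that, for $v\le\sigma$,
\[
K(v):=\int_v^\infty g(t)e^{(v-t)/2}dt=\frac1k\,g(\sigma-v)+\frac\omega k\,e^{(v-\sigma)/2},
\]
because both sides solve $K'=\frac12K-g$ and they agree at $v=\sigma$. Hence
\[
I=K(0)=\frac\omega{k^2}+\frac\omega ke^{-\sigma/2},\qquad
\int_\sigma^\infty F(s)e^{\frac{\sigma-s}2}ds=\int g(s)K(\sigma-s)\,ds=\frac{\|g\|^2}k+\frac{\omega I}k ,
\]
and so
\[
J(g)=\frac{16}{5k}\|g\|^2+\frac{\omega I}k\Big(1-\frac{11e^{\sigma/2}}{5k}\Big).
\]
Now $\frac{11}5e^{\sigma/2}<2.2\,e^{0.298}<2.964<k$, so $J(g)\ge\frac{16}{5k}\|g\|^2$. But
\[
\sqrt{\tfrac45}\cdot\frac{16}{5k}>0.9653>0.9643>\frac{27}{28},
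\]
which contradicts \eqref{eq:J}.
\end{proof}

\section{Kloosterman fractions}\label{sec:kloos}
Whenever an inverse $\bar n$ appears in a sum, $n$ is restricted to be coprime to $q$. We use three known estimates, each valid for every modulus $q$.

The first is the Weil--Estermann bound $S(x,x';q)\ll q^{1/2+\eps}(x,x',q)^{1/2}$ for Kloosterman sums. The second is its consequence for an interval $\mathcal I$ (\cite{fs}, or \cite[Lemma 2.1]{irving}):
\begin{equation}\label{eq:weil}
\sum_{n\in\mathcal I}e\Big(\frac{x\bar n}q\Big)\ll q^\eps\Big(q^{1/2}+(x,q)\Big(1+\frac{|\mathcal I|}q\Big)\Big).
\end{equation}
The third goes back to Heath-Brown \cite{hb} (see \cite{fs,baker} for general $q$): if $N\le q$ then
\begin{equation}\label{eq:energy}
\#\{n_1,\dots,n_4\le N:\ \bar n_1+\bar n_2\equiv\bar n_3+\bar n_4\ (\mathrm{mod}\ q)\}\ll q^\eps\big(N^2+N^{7/2}q^{-1/2}\big).
\end{equation}
We also use the bound $\sum_{0<r\le z}(r,q)\ll zq^\eps$ without comment.

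The two arguments in the next lemma are standard; compare \cite{iw82} and \cite{gar,fs}.

\begin{lemma}\label{lem:tri}
Let $H,M,N\ge1$ with $2HM<q$ and $N\le q$. For $|\alpha_{h,m}|,|\beta_n|\le1$ put
\[
T=\sum_{0<|h|\le H}\ \sum_{m\le M}\ \sum_{n\le N}\alpha_{h,m}\beta_n\,e\Big(\frac{ah\,\overline{mn}}q\Big).
\]
Then
\begin{align}
T&\ll q^\eps\big(N(HM)^{1/2}+N^{1/2}HMq^{1/4}\big),\label{eq:T1}\\
T&\ll q^{1/4+\eps}(HM)^{3/4}\big(N^{1/2}+N^{7/8}q^{-1/8}\big).\label{eq:T2}
\end{align}
\end{lemma}

\begin{proof}
By the divisor bound, each integer $r$ has $O(HMq^\eps)$ representations $r=hm'-h'm$, and only $|r|\le2HM<q$ can occur. Apply Cauchy's inequality to the sum over $n$. Bound the resulting sum over $n$ trivially when $r=0$, and by \eqref{eq:weil} otherwise. This gives $|T|^2\ll q^\eps N(HMN+(HM)^2q^{1/2})$, which is \eqref{eq:T1}.

Let $\rho(x)$ count the pairs $(h,m)$ with $ah\bar m\equiv x\pmod q$. The case $r=0$ above shows that $\sum_x\rho(x)^{4/3}\le\sum_x\rho(x)^2\ll HMq^\eps$. By H\"older's inequality,
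\[
|T|^4\ll q^\eps(HM)^3\sum_{x\bmod q}\Big|\sum_{n\le N}\beta_ne\Big(\frac{x\bar n}q\Big)\Big|^4 ,
\]
and \eqref{eq:T2} follows from \eqref{eq:energy}.
\end{proof}

By Fourier inversion the lemma remains true if the summand is multiplied by $f(\log(c|h|/mn))$ or by $f(\log(c/mn))$, where $f$ is a test function and $c>0$ is arbitrary.

\begin{proof}[Proof of Proposition \ref{prop:BT}]
Put $v(x)=x^{-1/2}w(-\log x)$ for $x>0$, so that $\int v=\int w(s)e^{-s/2}ds$. The sum to be bounded is $(2+o(1))\cL X^{-1/2}\sum_{p\equiv a}v(p/X)$. For $(d,q)=1$ let
\[
r_d=\sum_{\substack{n\equiv a\ (q)\\ d\mid n}}v\Big(\frac nX\Big)-\frac X{dq}\int v .
\]
Fix a small $\eta>0$ and let $M_0=q^{1/4}$, $N_0=q^{1-\eta}$ and $D=M_0N_0$. We sift by the primes below $\sqrt D$ that do not divide $q$. The linear sieve with Iwaniec's bilinear remainder \cite[Theorem 1]{iw80}, together with Mertens' theorem, gives
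\begin{equation}\label{eq:sieve}
\sum_{p\equiv a\ (q)}v\Big(\frac pX\Big)\le\frac{(2+O(\eta))X}{\phi(q)\log D}\int v+O_\eta\Big(\max\Big|\sum_{m\le M_0}\sum_{n\le N_0}\alpha_m\beta_nr_{mn}\Big|\Big),
\end{equation}
where the maximum is over coefficients bounded by $1$ and supported on integers coprime to $q$. By Poisson summation,
\[
r_d=\frac Xq\sum_{h\ne0}e\Big(\frac{ah\bar d}q\Big)\int v(dx)\,e\Big(-\frac{hXx}q\Big)dx .
\]
Restrict to dyadic ranges $m\asymp M$ and $n\asymp N$. Then $x\asymp1/MN$, and the terms with $|h|>H:=MNq^{\eps-1}$ are negligible. By \eqref{eq:T1} the other terms contribute
\[
\ll\frac Xq\,q^\eps\Big(\Big(\frac HM\Big)^{1/2}+\frac{Hq^{1/4}}{N^{1/2}}\Big)\ll\frac Xq\,q^\eps\Big(\Big(\frac Nq\Big)^{1/2}+\frac{MN^{1/2}}{q^{3/4}}\Big)\ll\frac Xq\,q^{\eps-\eta/2}.
\]
So the remainder in \eqref{eq:sieve} is negligible. Since $\log D=(\frac54-\eta)\cL$, the result follows on letting $\eta\to0$.
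\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:zeros}}\label{app}
We shall construct a function $Y(\chi,t)$ for which $\cZ[U\hat gY]$ and $\cZ[UY^2]$ are both $o(1)$. Since $|U|=1$, this implies that
\begin{equation}\label{eq:plan}
\big|\cZ[U\hat g^2]\big|=\big|\cZ[U(\hat g+Y)^2]\big|+o(1)\le\cZ\big[|\hat g+Y|^2\big]+o(1).
\end{equation}
We then arrange that $Y$ is negatively correlated with $\hat g$ at the zeros.

The function $Y$ is a short mollifier multiplied by a piece of the dual sum in the functional equation. Its shape is suggested by the mollified derivative of Conrey, Ghosh and Gonek \cite{cgg}, and by Friedlander and Goldston's lower bound for the variance of primes in progressions \cite{fg}.

\subsection{The correction term}
Fix $0<\eta<\frac1{100}$. Let $\cR$ be the set of pairs of integers $(m,h)$ with $m$ squarefree, $(m,hq)=1$ and
\[
1\le m\le q^{1/4-\eta},\qquad 0<|h|\le q^{-\eta}\max(m,q^{1/9}).
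\]
Put
\[
\lambda(m,h)=\frac q{\phi(q)\cL}\cdot\frac{\mu(m)\sqrt m}{\phi(m)\sqrt{|h|}},\qquad \nu(m,h)=\frac{\phi(q)}q\lambda(m,h)^2 ,
\]
so that $\lambda(m,h)\ll q^\eps(m|h|)^{-1/2}$ and $\sum_\cR|\lambda|\ll q^{1/4-\eta}$. Let $\tau_\chi(x)=\sum_{b\bmod q}\chi(b)e(bx/q)$. For two test functions $g_+$ and $g_-$, to be chosen at the end, define
\[
Y(\chi,t)=\frac1{\sqrt q}\sum_{(m,h)\in\cR}\lambda(m,h)\,\tau_\chi(h\bar m)\Big(\frac{|h|}{qm}\Big)^{it}\hat g_{\sgn h}(t).
\]
Below, $\pm$ denotes the sign of $h$.

We shall apply Lemma \ref{lem:EF} with three kinds of function $A$. By orthogonality,
\begin{equation}\label{eq:table}
\begin{aligned}
A&=\tau_\chi(x)&&\text{gives}\quad\check A(n)=e(x\bar n/q),\\
A&=\tau_\chi(x)\tau_\chi(x')&&\text{gives}\quad\check A(n)=S(x,x'\bar n;q),\\
A&=\tau_\chi(x)\overline{\tau_\chi(x')}&&\text{gives}\quad\check A(n)=c_q(x-nx'),
\end{aligned}
\end{equation}
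where $c_q$ is Ramanujan's sum, which satisfies $|c_q(r)|\le(r,q)$. Multiplying $A$ by $\overline\chi(a)$ replaces $n$ by $n\bar a$. Note also that $|\tau_{\chi_0}(h\bar m)|=|c_q(h)|\le q^{1/4}$.

In the two sums that are linear in $Y$, namely $\cZ[U\hat gY]$ and $\cZ[Y\overline{\hat g}]$, we have $\max|\check A|=1$ and $q^{-5/4}\le y\le q^{5/4}$. So in these sums the $\cW$-terms and the error terms of \eqref{eq:Z} total $O(q^{-1/2}\cL\sum|\lambda|)=o(1)$, and only the sum over $n$ matters.

Finally, uniformly for $q^\eps\le z\le q$ and $m\le q$ we have the standard estimates
\[
\sum_{\substack{n\le z\\ (n,q)=1}}\frac{\mu^2(n)}{\phi(n)}\sim\frac{\phi(q)}q\log z,\qquad \sum_{\substack{h\le z\\ (h,m)=1}}\frac1h\sim\frac{\phi(m)}m\log z .
\]
Place a mass $\nu(m,h)$ at the point $(\log m/\cL,\log|h|/\cL)$ for each $(m,h)\in\cR$ with $h$ of a given sign. The estimates show that this measure converges weakly to Lebesgue measure on
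\[
\Omega=\{(u,v):\ 0<u<\tfrac14-\eta,\ \ 0<v<\max(u,\tfrac19)-\eta\}.
\]
Let $\ell_1(v)$ and $\ell_2(u)$ be the lengths of the horizontal and vertical sections of $\Omega$, and put
\[
\Theta=|\Omega|+\int\ell_1(v)^2dv-\int\ell_2(u)^2du .
\]

\subsection{The two vanishing sums}

\begin{lemma}\label{lem:null2}
$\cZ[UY^2]=o(1)$.
\end{lemma}

\begin{proof}
For the term indexed by $(m,h),(m',h')$ we have $y=X|hh'|/(q^2mm')$. By \eqref{eq:table} and the Weil--Estermann bound, $\max|\check A|\ll q^{1/2+\eps}(h,q)^{1/2}$. Every part of \eqref{eq:Z} is $\ll\cL\max|\check A|\,(y^{1/2}+y^{-1/2})$. Therefore
\[
\cZ[UY^2]\ll q^{\eps-1/2}\sum_{m,m',|h|,|h'|\le q^{1/4-\eta}}(h,q)^{1/2}\Big(\frac1{mm'}+\frac1{|hh'|}\Big)\ll q^{\eps-2\eta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:null1}
$\cZ[U\hat gY]=o(1)$.
\end{lemma}

\begin{proof}
Here $y=X|h|/(qm)\ge q^{3/4}$, so the terms $f(\log yn)$ vanish and
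\[
\cZ[U\hat gY]=-\frac1{\sqrt q}\sum_{(m,h)\in\cR}\lambda(m,h)\sum_n\frac{\Lambda(n)}{\sqrt n}\,e\Big(\frac{ah\,\overline{mn}}q\Big)(g*g_\pm)\Big(\log\frac{X|h|}{qmn}\Big)+o(1).
\]
Split into ranges $M<m\le2M$ and $H<|h|\le2H$ in which $h$ has a fixed sign. Then $n\asymp N:=XH/(qM)$, so $MN=Hq^{1+o(1)}$ and $\lambda(m,h)/\sqrt{qn}\ll q^\eps/(qH)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{h,m}\alpha_{h,m}\sum_n\Lambda(n)\,e\Big(\frac{ah\,\overline{mn}}q\Big)f\Big(\log\frac{X|h|}{qmn}\Big)\ll Hq^{1-\eta/2+\eps}
\end{equation}
for a test function $f$ and bounded coefficients $\alpha_{h,m}$ supported on these ranges.

Suppose first that $H>q^{1/9-\eta}$. The definition of $\cR$ forces $H\ll q^{-\eta}M$, so $N=o(q)$. By \eqref{eq:T1} the sum is
\[
\ll Hq^{1+\eps}\big((H/M)^{1/2}+(HM)^{1/2}q^{-1/4}\big),
\]
which gives \eqref{eq:goal}.

Now suppose that $H\le q^{1/9-\eta}$, so that $q^{3/4}\ll N\ll q^{10/9}$. Apply Vaughan's identity \cite[Ch.~24]{dav} with both parameters equal to $V=q^{2/9}$. Since $V^3=o(N)$, we obtain sums of two types, with coefficients that are $O(q^\eps)$.

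In the first type $n=d\ell$, where $d\le V$ and $\ell$ carries the weight $1$ or $\log\ell$. By \eqref{eq:weil} and partial summation these contribute
\[
\ll q^\eps HM\big(Vq^{1/2}+N/q\big)\ll Hq^{35/36+\eps}.
\]

In the second type $n=n_1n_2$ with $n_1,n_2>V$. Split both variables dyadically and let the smaller have size $K$, so that $q^{2/9}\ll K\ll q^{5/9}$. Merge the larger with $m$ to form one variable of size $M'=Hq^{1+o(1)}/K$. Then $HM'\ll q^{1-2\eta+\eps}$, so \eqref{eq:T2} applies and gives
\[
\ll q^{1/4+\eps}(HM')^{3/4}\big(K^{1/2}+K^{7/8}q^{-1/8}\big)\ll Hq^{1+\eps}\cdot H^{1/2}\big(K^{-1/4}+(K/q)^{1/8}\big).
\]
Both terms in the last bracket are $O(q^{-1/18})$, while $H^{1/2}\le q^{1/18-\eta/2}$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The correlation with $\hat g$}

\begin{lemma}\label{lem:mean}
We have $\cZ[Y\overline{\hat g}]=-\big((\kappa_++\kappa_-)|\Omega|+o(1)\big)\cL$, where
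\[
\kappa_\pm=\int e(\pm e^u)\,e^{u/2}\,(g_\pm*\tilde g)(u)\,du .
\]
\end{lemma}

\begin{proof}
Write $x=qm/|h|$. Now $y=1/x$, so only the terms $f(\log yn)$ survive in \eqref{eq:Z}, and
\[
\cZ[Y\overline{\hat g}]=-\frac1{\sqrt q}\sum_{(m,h)\in\cR}\lambda(m,h)\sum_{(n,q)=1}\frac{\Lambda(n)}{\sqrt n}\,e\Big(\frac{nh\bar m}q\Big)(g_\pm*\tilde g)\Big(\log\frac nx\Big)+o(1).
\]
If $qq'\equiv1\pmod m$ then $e(nh\bar m/q)=e(-nhq'/m)\,e(\pm n/x)$, and $(hq',m)=1$. Expanding in characters modulo $m$, GRH gives
\[
\sum_{n\le z}\Lambda(n)e\Big(\frac{bn}m\Big)=\frac{\mu(m)}{\phi(m)}z+O\big(\sqrt{mz}\log^2(mz)\big)\qquad\text{for }(b,m)=1,\ z\ge2 .
\]
By partial summation the inner sum above is $\frac{\mu(m)}{\phi(m)}\sqrt x\,\kappa_\pm+O(\sqrt m\,\cL^2)$; the condition $(n,q)=1$ is harmless. The errors total $O(q^{-1/8}\cL^2)$. The main term from the pair $(m,h)$ is $-\kappa_\pm\cL\,\nu(m,h)$, and for each sign of $h$ the weights $\nu$ sum to $|\Omega|+o(1)$.
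\end{proof}

\subsection{The mean square}

\begin{lemma}\label{lem:square}
We have $\cZ[|Y|^2]\le\big(\Theta\,(\|g_+\|^2+\|g_-\|^2)+o(1)\big)\cL$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(m,h)$ and $\lambda'=\lambda(m',h')$. The term indexed by these two pairs has
\[
\check A(n)=c_q(hm'-nh'm),\qquad y=\frac{|h|m'}{|h'|m},\qquad f=g_{\sgn h}*\tilde g_{\sgn h'} .
\]
As $|A(\chi_0)|\le q^{1/2}$ and $q^{-1/2}\le y\le q^{1/2}$, the error terms of \eqref{eq:Z} total $o(1)$.

\emph{The $\cW$-term.} The fractions $h/m$ are in lowest terms. So for distinct pairs $r=hm'-h'm$ is non-zero, and $|c_q(r)|\le|r|\le2q^{1/2}$. Since $q^{-1/2}(\sum|\lambda|)^2=o(1)$, we get
\[
\frac1{\phi(q)}\sum_{\chi\bmod q}|Y(\chi,t)|^2=\big(|\Omega|+o(1)\big)\big(|\hat g_+(t)|^2+|\hat g_-(t)|^2\big).
\]
By \eqref{eq:Wpos}, $\cW[|Y|^2]\le(|\Omega|(\|g_+\|^2+\|g_-\|^2)+o(1))\cL$.

\emph{The sum over $n$.} Its two halves are complex conjugates, so it contributes
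\[
-\frac2q\re\sum\lambda\lambda'\sum_{(n,q)=1}\frac{\Lambda(n)}{\sqrt n}\,c_q(hm'-nh'm)\,f\big(\log\tfrac yn\big).
\]
Put $j=hm'$ and $j'=nh'm$. In each non-zero term we have $|j'|\asymp|j|\le q^{1/2}$ and $\lambda\lambda'\Lambda(n)/\sqrt n\ll q^\eps/|j|$. By the divisor bound, the terms with $j\ne j'$ contribute
\[
\ll q^{\eps-1}\sum_{0<|j|\le q^{1/2}}\frac1{|j|}\sum_{0<|r|\ll|j|}(r,q)\ll q^{\eps-1/2}.
\]

If $j=j'$ then $h$ and $h'$ have the same sign, $c_q(0)=\phi(q)$, and $f(\log\frac yn)=f(0)=\|g_\pm\|^2$. Let $n$ be a power of the prime $p$. There are two possibilities.
\begin{itemize}
\item $m'=m$ and $h=nh'$. Then $\frac{\phi(q)}q\lambda\lambda'/\sqrt n=\nu(m,h')/n$.
\item $m'=pm$ and $h=nh'/p$. Then $\frac{\phi(q)}q\lambda\lambda'/\sqrt n=-\nu(m',h')(p-1)/n$. When $n=p$ this equals $-\nu(m,h)/(p-1)$.
\end{itemize}
Since $\sum_{p\mid d}\frac{\log p}p\ll\log\cL$ for $d\le q^2$, the terms with $n\ne p$ contribute $O(\log\cL)$. For the same reason the coprimality conditions on $p$ can be ignored when $n=p$. By Mertens' theorem, for each sign of $h$ the sum of $\frac{\phi(q)}q\lambda\lambda'\Lambda(n)/\sqrt n$ is, up to $o(\cL)$,
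\[
\cL\iint_\Omega\big(\ell_2(u)-v\big)\,du\,dv=\frac\cL2\int\ell_2(u)^2du
\]
in the first case, and
\[
-\cL\iint_\Omega\big(\tfrac14-\eta-u\big)\,du\,dv=-\frac\cL2\int\ell_1(v)^2dv
\]
in the second. Multiply these by $-2\|g_\pm\|^2$, sum over the sign, and add the $\cW$-term.
\end{proof}

\subsection{Conclusion}
Lemmas \ref{lem:null2} and \ref{lem:null1} justify \eqref{eq:plan}. Combining it with \eqref{eq:trivial} and Lemmas \ref{lem:mean} and \ref{lem:square}, we obtain
\begin{equation}\label{eq:final}
\frac{|\cZ[U\hat g^2]|}{\cL}\le\|g\|^2-2|\Omega|\re(\kappa_++\kappa_-)+\Theta\big(\|g_+\|^2+\|g_-\|^2\big)+o(1).
\end{equation}
Now $\kappa_\pm=\int g_\pm(s)\overline{\psi_\pm(s)}\,ds$, where
\[
\psi_\pm(s)=\int e(\mp e^u)\,e^{u/2}g(s-u)\,du=e^{s/2}\int_0^\infty e(\mp e^sx)\,x^{-1/2}g(-\log x)\,dx .
\]
Plancherel's theorem, applied to $x^{-1/2}g(-\log x)1_{x>0}$, gives $\|\psi_+\|^2+\|\psi_-\|^2=\|g\|^2$. We take $g_\pm$ close in $L^2$ to $(|\Omega|/\Theta)\psi_\pm$. The main term on the right of \eqref{eq:final} is then as close as we like to $(1-|\Omega|^2/\Theta)\|g\|^2$.

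As $\eta\to0$,
\begin{gather*}
|\Omega|\to\frac1{32}+\frac1{162}=\frac{97}{2592},\qquad
\int\ell_1^2\to\frac1{144}+\frac13\Big(\frac5{36}\Big)^3=\frac{1097}{139968},\\
\int\ell_2^2\to\frac1{729}+\frac13\Big(\frac1{64}-\frac1{729}\Big)=\frac{857}{139968}.
\end{gather*}
Hence $\Theta\to\frac{913}{23328}$ and
\[
\frac{|\Omega|^2}\Theta\to\frac{9409}{262944}>\frac1{28}.
\]
Taking $\eta$ sufficiently small proves Proposition \ref{prop:zeros}. \qed

\begin{thebibliography}{99}
\bibitem{bs} E. Bach and J. Sorenson, \emph{Explicit bounds for primes in residue classes}, Math. Comp. \textbf{65} (1996), 1717--1735.
\bibitem{baker} R. C. Baker, \emph{Kloosterman sums with prime variable}, Acta Arith. \textbf{156} (2012), 351--372.
\bibitem{cmqr} E. Carneiro, M. B. Milinovich, E. Quesada-Herrera and A. P. Ramos, \emph{Fourier optimization, the least quadratic non-residue, and the least prime in an arithmetic progression}, arXiv:2404.08380.
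\bibitem{cgg} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Simple zeros of the Riemann zeta-function}, Proc. London Math. Soc. \textbf{76} (1998), 497--522.
\bibitem{dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.
\bibitem{fs} \'E. Fouvry and I. E. Shparlinski, \emph{On a ternary quadratic form over primes}, Acta Arith. \textbf{150} (2011), 285--314.
\bibitem{fg} J. B. Friedlander and D. A. Goldston, \emph{Variance of distribution of primes in residue classes}, Quart. J. Math. Oxford \textbf{47} (1996), 313--336.
\bibitem{gar} M. Z. Garaev, \emph{Estimation of Kloosterman sums with primes and its application}, Math. Notes \textbf{88} (2010), 330--337.
\bibitem{gran} A. Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179.
\bibitem{hb} D. R. Heath-Brown, \emph{Almost-primes in arithmetic progressions and short intervals}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 357--375.
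\bibitem{irving} A. J. Irving, \emph{Average bounds for Kloosterman sums over primes}, arXiv:1301.6372.
\bibitem{iw80} H. Iwaniec, \emph{A new form of the error term in the linear sieve}, Acta Arith. \textbf{37} (1980), 307--320.
\bibitem{iw82} H. Iwaniec, \emph{On the Brun--Titchmarsh theorem}, J. Math. Soc. Japan \textbf{34} (1982), 95--123.
\bibitem{lls} Y. Lamzouri, X. Li and K. Soundararajan, \emph{Conditional bounds for the least quadratic non-residue and related problems}, Math. Comp. \textbf{84} (2015), 2391--2412.
\bibitem{liu1} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.
\bibitem{liu2} B. Liu, \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.
\bibitem{sound} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.
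\bibitem{turan} P. Tur\'an, \emph{\"Uber die Primzahlen der arithmetischen Progression}, Acta Sci. Math. (Szeged) \textbf{8} (1937), 226--235.
\bibitem{xyl} T. Xylouris, \emph{\"Uber die Nullstellen der Dirichletschen $L$-Funktionen und die kleinste Primzahl in einer arithmetischen Progression}, Dissertation, Universit\"at Bonn, 2011.
\end{thebibliography}
\end{document}
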